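\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Exact size and global twist of stability islands on point vortex systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When point vortices move rigidly, each one carries a region of fluid called its stability island. The size of these islands has been found by quadrature for a translating pair and numerically for other pairs. We treat every relative equilibrium of any number of vortices. If a vortex does not turn against the rotation of the system, the area of its island is the sum of an explicit series of nonnegative terms, and the orbital period increases strictly across the island. This monotonicity can fail for a vortex of the other sign. For two vortices it never fails. In that case we also give exact formulas for the area and the perimeter, and prove that the area is strictly monotone in the circulation ratio.
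\end{abstract}

\section{Introduction}

Point vortices model a planar ideal flow whose vorticity is concentrated in small cores. The model goes back to Helmholtz and Kirchhoff, and is surveyed in \cite{Newton}. Vortices with positions $z_1,\dots,z_n\in\mathbb C$ and nonzero circulations $\Gamma_1,\dots,\Gamma_n$, and a passive particle at $z$, move according to
\begin{equation}\label{eq:motion}
\dot{\bar z}_\alpha=\frac1{2\pi i}\sum_{\beta\ne\alpha}\frac{\Gamma_\beta}{z_\alpha-z_\beta},
\qquad
\dot{\bar z}=\frac1{2\pi i}\sum_{\alpha}\frac{\Gamma_\alpha}{z-z_\alpha}.
\end{equation}

Particles that start near a vortex circle it and travel with it. Kelvin described the fluid carried in this way by a translating pair \cite{Kelvin}. In unsteady flows such regions, called cores or stability islands, have been studied by simulation and by approximate mappings \cite{Babiano,KZ}. In a relative equilibrium, where the vortices move as a rigid body \cite{Aref}, the flow is steady in the co-moving frame and each island is bounded by a separatrix. Streamline patterns of this kind are described in \cite{Nizkaya} for unequal pairs and in \cite{AR} for polygonal crystals.

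The closest work is that of Marques, Gama and Pereira \cite{MGP}, who treat $n=2$. They classify the stagnation points and give the island boundaries implicitly. For $\Gamma_1+\Gamma_2=0$ they express the area and the perimeter as integrals. For $\Gamma_1+\Gamma_2\neq0$ they regard analytic expressions as out of reach, and they observe numerically that the islands grow with the strength of their vortex.

In this work we obtain such expressions, and not only for $n=2$. Section 2 expands the area, perimeter and period of the streamlines around a vortex of any relative equilibrium. For a vortex that does not oppose the rotation, the coefficients of the area are sums of squares. This forces convergence up to the separatrix. It also gives a global twist property: the period is strictly monotone on the whole island. A five-vortex example shows that the sign condition cannot be dropped. Section 3 treats two vortices with any circulations.

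Some of the tools are classical. For configurations that do not rotate, our series reduce to the usual ones for the area and length of a conformal image of a disc \cite{Duren}. What is new is that the positivity for the area survives rotation, although the stream function is then no longer harmonic. We also treat $z$ and $\bar z$ as independent variables, as in Calabi's diastasis \cite{Calabi}. Li, Wei, Xu and Zhan \cite{LWXZ} use this device, and the Gaussian decay it produces, to prove that a constant-vorticity flow with constant period has elliptical streamlines.

\section{Passive Particles on Relative Equilibria}

Consider a relative equilibrium of $n\ge2$ vortices with angular velocity $\Omega$, where $\Omega=0$ for translation or rest. We study the island of the first vortex, in the co-moving frame with $z_1=0$. Put
\[
\kappa_\alpha=\frac{\Gamma_\alpha}{\Gamma_1},\qquad \omega=\frac{2\pi\Omega}{\Gamma_1},\qquad
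g(z)=\sum_{\alpha\ge2}\kappa_\alpha\Big[\log\Big(1-\frac z{z_\alpha}\Big)+\frac z{z_\alpha}\Big],
\]
with $g(0)=0$. Subtracting the rigid velocity $\dot z_1+i\Omega z$ from \eqref{eq:motion} gives
\begin{equation}\label{eq:H}
\dot{\bar z}=\frac{\Gamma_1}{2\pi i}\,\frac{\partial H}{\partial z},\qquad H=\log|z|^2+2\re g(z)-\omega|z|^2 .
\end{equation}
Thus $\partial H/\partial z=R(z)-\omega\bar z$, where $R=1/z+g'$ is rational of degree $n$. Particles follow the level curves of $E=e^H$.

We call the vortex \emph{prograde} if $\omega\ge0$ and \emph{retrograde} if $\omega<0$. A configuration rotating about a point $C$, or at rest, satisfies \cite{Aref}
\begin{equation}\label{eq:virial}
2\pi\Omega\sum_\alpha\Gamma_\alpha|z_\alpha-C|^2=\sum_{\alpha<\beta}\Gamma_\alpha\Gamma_\beta .
\end{equation}
So every vortex is prograde when all circulations have the same sign. The same is true, by definition, when $\Omega=0$.

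Let $U_q$ be the component containing $0$ of $\{E<q\}$ in $\mathbb C\setminus\{z_2,\dots,z_n\}$. Call $q>0$ admissible if $\overline{U_q}$ is compact and contains no stagnation point and no other vortex. The admissible values form an interval $(0,q_c)$. For such $q$, the only critical point of $E$ in $\overline{U_q}$ is the nondegenerate minimum at $0$. Hence $U_q$ is a Jordan domain filled with closed streamlines. The \emph{stability island} is
\[
U=\bigcup_{q<q_c}U_q .
\]
We write $\mathcal A$ for its area and $\mathcal P$ for its perimeter. We write $A(q)$, $P(q)$ and $T(q)$ for the enclosed area, the length and the period of $\partial U_q$. These three functions are real analytic on $(0,q_c)$, because the analytic flow of $\nabla H/|\nabla H|^2$ carries the streamlines onto one another. The speed is $|\Gamma_1||\nabla H|/4\pi$, so the coarea formula gives
\begin{equation}\label{eq:coarea}
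T(q)=\frac{4\pi}{|\Gamma_1|}\,qA'(q).
\end{equation}

\begin{lemma}\label{L1}
The level $q_c$ is finite, $U$ is bounded, $\overline U$ contains no other vortex, and $\partial U$ contains a stagnation point. As $q\uparrow q_c$, we have $A(q)\to\mathcal A$, $P(q)\to\mathcal P$ and $T(q)\to\infty$.
\end{lemma}

\begin{proof}
A point of $\partial U$ that is not a vortex has $E=q_c$. If $q_c$ were infinite, $U$ would therefore be the plane minus a finite set containing $z_2$. This is impossible, since $U$ is simply connected. So $q_c<\infty$, and $H$ is bounded on $U\setminus U_{q_0}$ for any fixed $q_0<q_c$. This keeps $\overline U$ away from the other vortices.

With $\eta=\sum_{\alpha\ge2}\kappa_\alpha/z_\alpha$, we have at infinity
\[
H=-\omega|z|^2+2\re(\eta z)+\Gamma_1^{-1}\Big(\sum_\alpha\Gamma_\alpha\Big)\log|z|^2+O(1).
\]
If $\omega\ne0$, then $|H|\to\infty$ and $U$ is bounded. If $\omega=\eta=0$, the vortices are at rest. Then \eqref{eq:virial} gives $(\sum\Gamma_\alpha)^2=\sum\Gamma_\alpha^2>0$, and again $|H|\to\infty$. If $\omega=0\ne\eta$, a distant point $z\in U$ has $\re(\eta z)=O(\log|z|)$, so $|\im(\eta z)|$ is large. Since $\partial H/\partial z\to\eta$, the function $H$ decreases along the whole ray $z-s\bar\eta$, $s\ge0$. This ray would lie in a bounded set $U_q$, which is absurd.

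As $q_c$ is not admissible, $\partial U$ contains a stagnation point. The curves $\partial U_q$ approach it, and the speed there is at most a constant times the distance to it. Hence $T\to\infty$. The limit of $A$ follows from monotone convergence.

There are finitely many stagnation points. They are zeros of $R$ if $\omega=0$. Otherwise they are fixed points of the second iterate of $z\mapsto\overline{R(z)}/\omega$, a rational map of degree $n^2>1$. Away from them, $\partial U_q$ converges smoothly to $\partial U$. Along a line, the derivative of $H$ is rational of degree at most $2n+1$. By Rolle's theorem, almost every line thus meets a level set in a bounded number of points. By Crofton's formula, a level set has length $O(\delta)$ inside a disc of radius $\delta$, uniformly in the level. Hence $P\to\mathcal P$.
\end{proof}

Let $\tilde g(w)=\overline{g(\bar w)}$, and define near $z=w=0$
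\[
\Phi=e^{\omega zw-g(z)-\tilde g(w)},\qquad
Q=\big[(1+zg'(z)-\omega zw)(1+w\tilde g'(w)-\omega zw)\big]^{1/2},
\]
with $Q(0,0)=1$. Writing $[\,\cdot\,]$ for a Taylor coefficient, set
\begin{equation}\label{eq:coef}
b_m=[z^{m-1}w^{m-1}]\,\Phi^m,\qquad p_m=[z^mw^m]\,Q\,\Phi^{m+1/2}.
\end{equation}
Expanding the factor $e^{m\omega zw}$ gives the key identity
\begin{equation}\label{eq:bm}
b_m=\sum_{k=0}^{m-1}\frac{(m\omega)^k}{k!}\,|c_{m,m-1-k}|^2,\qquad c_{m,j}=[z^j]\,e^{-mg(z)}.
\end{equation}
The $c_{m,j}$ are polynomials in the moments $\sigma_l=\sum_{\alpha\ge2}\kappa_\alpha z_\alpha^{-l}$, since $c_{m,0}=1$ and $jc_{m,j}=m\sum_{l=2}^j\sigma_lc_{m,j-l}$. For example,
\[
b_1=1,\qquad b_2=2\omega,\qquad b_3=\tfrac92\omega^2+\tfrac94|\sigma_2|^2 .
\]

\begin{theorem}\label{T1}
For small $q$,
\begin{equation}\label{eq:series}
A=\pi\sum_{m\ge1}\frac{b_m}{m}q^m,\qquad
T=\frac{4\pi^2}{|\Gamma_1|}\sum_{m\ge1}b_mq^m,\qquad
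P=2\pi\sum_{m\ge0}p_mq^{m+1/2}.
\end{equation}
These formulas hold for every $q<q_c$ in the sense of Lindel\"of summation: multiply each term with $m\geq 1$ by $m^{-\epsilon m}$, sum, and let $\epsilon\downarrow0$.
\end{theorem}

\begin{proof}
Write $z=re^{i\theta}$, $s=\sqrt q$ and $\phi(r)=\Phi(re^{i\theta},re^{-i\theta})^{1/2}$. Then $E=r^2/\phi^2$, so a small streamline is given by $r=s\phi(r)$. Its solution $r(s)$ is analytic near $s=0$, uniformly in $\theta$. For $F$ analytic at $0$, Lagrange's formula reads
\[
F(r(s))\,r'(s)=\sum_{k\ge0}s^k\,[r^k]\big(F\phi^{k+1}\big).
\]
It follows from the change of variable $s=r/\phi(r)$ in Cauchy's integral.

We have $dA/ds=\int_0^{2\pi}rr'\,d\theta$. Along the streamline the element of length is $r|\nabla H|\,d\theta/H_r$, where $r|\nabla H|=2Q(z,\bar z)$ and $1/H_r=sr'/2$. Hence $P=s\int_0^{2\pi}Qr'\,d\theta$. Apply Lagrange's formula with $F=r$ and with $F=Q$. Integration in $\theta$ removes each monomial $z^j\bar z^l$ with $j\ne l$. This gives the series for $A$ and $P$, and \eqref{eq:coarea} gives the one for $T$.

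Thus $A$, $T$ and $P/\sqrt q$ are analytic along $[0,q_c)$. Lindel\"of's method sums a power series at every point to which it continues analytically along a segment from $0$ \cite[\S\S4.11, 8.10]{Hardy}.
\end{proof}

\subsection{Case $\Gamma_1\Omega\ge0$}

For a prograde vortex, the area and the period need no summation method. The coefficients also determine the separatrix, without any knowledge of the stagnation points.

\begin{theorem}\label{T2}
For a prograde vortex of any relative equilibrium, $b_m\ge0$ for all $m$, and
\begin{equation}\label{eq:area}
\frac1{q_c}=\limsup_{m\to\infty}b_m^{1/m},\qquad
\mathcal A=\pi\sum_{m\ge1}\frac{b_m}{m}\,q_c^m .
\end{equation}
The period increases strictly from $0$ to $\infty$ across the island, and all its derivatives with respect to $h=\log q$ are positive. If $\Omega=0$, then also $p_m\ge0$ and
\begin{equation}\label{eq:perim}
\mathcal P=2\pi\sum_{m\ge0}p_m\,q_c^{m+1/2}.
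\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:bm}, $b_m\ge0$. Pringsheim's theorem states that a power series with nonnegative coefficients and finite radius of convergence $\rho>0$ is singular at $\rho$ \cite[Theorem IV.6]{FS}. Since $A$ is analytic on $[0,q_c)$, its series has $\rho\ge q_c$. Since $T\to\infty$ at $q_c$, we have $\rho=q_c$. The formula for $\mathcal A$ follows from Lemma \ref{L1} and monotone convergence.

On the whole island, $T$ is a positive multiple of $\sum b_me^{mh}$ with $b_1=1$. This proves the claims on the period. If $\omega=0$, then $p_m=\big|[z^m](1+zg')^{1/2}e^{-(m+1/2)g}\big|^2\ge0$, and the same argument gives \eqref{eq:perim}.
\end{proof}

For $\omega>0$ we control the perimeter by a contour estimate.

\begin{lemma}\label{L2}
Let $\omega\ge0$. Let $D\ni0$ be a Jordan domain with piecewise smooth boundary and no other vortex in $\overline D$. Let $\delta(z)$ be the distance from $z$ to a nonempty set of stagnation points on $\partial D$. Suppose that
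\begin{itemize}
\item[(a)] $R(z)\ne\omega\bar\zeta$ for all $z\in D\setminus\{0\}$ and $\zeta\in D$;
\item[(b)] $H\ge\log q_c+c\,\delta^2$ on $\partial D$, for some $c>0$.
\end{itemize}
Then $b_mq_c^m=O(m^{-1})$ and $p_mq_c^m=O(m^{-3/2})$, and \eqref{eq:perim} holds with absolute convergence.
\end{lemma}

\begin{proof}
Put $w=\bar\zeta$. A direct computation gives
\begin{equation}\label{eq:diast}
\Big|\frac{zw}{\Phi(z,w)}\Big|^2=E(z)E(\zeta)\,e^{\omega|z-\zeta|^2}.
\end{equation}
By (a), $Q^2$ has no zero for $(z,\zeta)\in D\times D$. This set is simply connected, so $Q$ and the powers of $\Phi$ are holomorphic in $(z,w)$ on it. Apply Cauchy's formula to \eqref{eq:coef} in both variables, with contours tending to $\partial D$. With $\nu=m+\frac12$, we get
\[
|p_m|\le\frac1{4\pi^2}\oint_{\partial D}\oint_{\partial D}
|R(z)-\omega\bar\zeta|^{1/2}\,|R(\zeta)-\omega\bar z|^{1/2}\,\Big|\frac{\Phi}{zw}\Big|^{\nu}|dz||d\zeta| .
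\]
On $\partial D$ we have $|R(z)-\omega\bar z|\le C\delta(z)$. By \eqref{eq:diast} and (b), the integrand is therefore at most
\[
q_c^{-\nu}\big(C\delta(z)+C\delta(\zeta)+\omega|z-\zeta|\big)\,
e^{-\nu(c\delta(z)^2+c\delta(\zeta)^2+\omega|z-\zeta|^2)/2},
\]
and so at most $C'q_c^{-\nu}\nu^{-1/2}e^{-\nu c(\delta(z)^2+\delta(\zeta)^2)/4}$. Each of the two integrations contributes a factor $O(\nu^{-1/2})$. This proves the bound on $p_m$. For $b_m$ the integrand is $|\Phi/(zw)|^m$, and the same estimate gives $O(m^{-1})$.

The series for $P$ thus converges uniformly on $[0,q_c]$. By analyticity it equals $P$ on $(0,q_c)$, and Lemma \ref{L1} gives \eqref{eq:perim}.
\end{proof}

\subsection{Case $\Gamma_1\Omega<0$}

Here $b_2=2\omega<0$, so the coefficients $b_m$ are all nonnegative exactly for prograde vortices. Even the monotonicity of the period can now fail.

\begin{theorem}\label{T3}
There is a relative equilibrium of five vortices with a retrograde vortex whose period function has a local maximum and a local minimum inside the island.
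\end{theorem}

\begin{proof}
Place a vortex of circulation $\Gamma_1=-\varepsilon$ at $0$, two of circulation $\Gamma'$ at $\pm1$, and two of circulation $\Gamma''$ at $\pm i\sqrt5/2$. They rotate with $2\pi\Omega=1$ if
\[
\tfrac12\Gamma'+\tfrac89\Gamma''=1+\varepsilon,\qquad
\tfrac89\Gamma'+\tfrac25\Gamma''=1+\tfrac45\varepsilon .
\]
This system has a unique solution. At $\varepsilon=0$ it is $\Gamma'=198/239$, $\Gamma''=315/478$. For $\varepsilon>0$ the central vortex is retrograde, and its particles obey $\dot{\bar z}=-(2\pi i)^{-1}\partial G_\varepsilon/\partial z$, where
\[
G_\varepsilon=\varepsilon H=\varepsilon\log|z|^2+|z|^2-\sum_{\alpha\ge2}\Gamma_\alpha\log|1-z/z_\alpha|^2 .
\]
At $\varepsilon=0$, in polar coordinates,
\[
G_0=Br^2+\tfrac12S_4r^4\cos4\theta+O(r^6),\qquad B=1+S_2\cos2\theta,
\]
with $S_2=2\Gamma'-\frac85\Gamma''=\frac{144}{239}\in(0,1)$ and $S_4=2\Gamma'+\frac{32}{25}\Gamma''>0$. The small oval $G_0=h$ encloses an area that is analytic in $h$ and equals
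\[
\frac h2\int_0^{2\pi}\frac{d\theta}B-\frac{S_4h^2}4\int_0^{2\pi}\frac{\cos4\theta}{B^3}\,d\theta+O(h^3).
\]
Expand $B^{-3}$ in powers of $S_2\cos2\theta$. Only the even powers $2,4,\dots$ contribute to the second integral, and each contributes positively. The period of the oval is proportional to the derivative of the area, so it decreases strictly for small $h$.

Fix a small disc in which $\partial_rG_0\ge cr$ with $c>0$. Fix two ovals in it, with levels $h_1<h_2$, the inner one having the larger period. The last two terms of $G_\varepsilon$ are even in $z$ and smooth in $\varepsilon$. Hence $\partial_rG_\varepsilon\ge2\varepsilon/r+cr/2>0$ in the punctured disc when $\varepsilon$ is small. The curves $G_\varepsilon=h_1$ and $G_\varepsilon=h_2$ then lie in the island of the central vortex, and their periods keep their order. Since $T$ tends to $0$ at the vortex and to $\infty$ at the separatrix, the claim follows.
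\end{proof}

\section{Passive Particles on Two Vortex Systems}

Let $n=2$, $z_2=1$ and $\kappa=\Gamma_2/\Gamma_1$. For a separation $d$, lengths are multiplied by $d$ and areas by $d^2$. The parameter of \cite{MGP} is $\gamma=1/(1+\kappa)$. Replacing $\kappa$ by $1/\kappa$ gives the island of the second vortex. Now
\[
\omega=1+\kappa,\qquad g=\kappa\big(\log(1-z)+z\big),\qquad R=\frac1z-\frac{\kappa z}{1-z},
\]
so the first vortex is prograde exactly when $\kappa\ge-1$. With $(x)_l=x(x+1)\cdots(x+l-1)$, the coefficients in \eqref{eq:bm} are
\begin{equation}\label{eq:c2}
c_{m,j}=\sum_{l=0}^j\frac{(m\kappa)_l\,(-m\kappa)^{j-l}}{l!\,(j-l)!}.
\end{equation}

Like the Jacobi integral of the restricted three-body problem, $H$ separates in the distances $r=|z|$ and $\varrho=|1-z|$:
\begin{equation}\label{eq:sep}
H=-1-f(r)-\kappa f(\varrho),\qquad f(r)=r^2-1-2\log r .
\end{equation}
The function $f$ decreases on $(0,1]$, increases on $[1,\infty)$, and satisfies $f(r)\ge(r-1)^2$. For $|z|<1$,
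\begin{equation}\label{eq:fser}
f(|1-z|)=|z|^2+2\re\sum_{k\ge2}\frac{z^k}k .
\end{equation}
This and the inequality $-2\log v\le1/v-v$ give, for $0<v<1$,
\begin{equation}\label{eq:fineq}
f(1-v)\ge2v^2\Big(1+\frac v3\Big),\qquad f(v)\le\frac{(1-v)^2(1+v)}v .
\end{equation}

\subsection{Case $\Gamma_1\Gamma_2>0$}

On $(0,1)$, the function $1/r-\kappa r/(1-r)-(1+\kappa)r$ decreases in both $r$ and $\kappa$. Its unique zero $a$ is the stagnation point between the vortices, given in closed form in \cite{MGP}. It decreases with $\kappa$ and satisfies $\kappa a^2(2-a)=(1-a)^2(1+a)$.

\begin{theorem}\label{T4}
Let $\kappa>0$. Then
\[
q_c=a^2(1-a)^{2\kappa}e^{2\kappa a-(1+\kappa)a^2},\qquad U=\{r<a,\ E<q_c\}.
\]
The area and the perimeter are the sums of the absolutely convergent series \eqref{eq:area} and \eqref{eq:perim}. The islands are nested and shrink as $\kappa$ grows. Their area decreases strictly from $\pi$ to $0$, and
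\[
\mathcal A\sim\frac2\kappa\int_0^1\sqrt{e^{X^2-1}-X^2}\,dX\qquad(\kappa\to\infty).
\]
\end{theorem}

\begin{proof}
For $0<r<a$, the definition of $a$ gives
\[
|R(z)|\ge\frac1r-\frac{\kappa r}{1-r}>\omega a,\qquad
\frac12H_r\ge\frac1r-\frac{\kappa r}{1-r}-\omega r>0 .
\]
On the circle $r=a$, for $|\theta|\le\pi$, formula \eqref{eq:fser} gives
\[
H(ae^{i\theta})-H(a)=2\kappa\sum_{k\ge2}\frac{a^k}k(1-\cos k\theta)\ge c\,\theta^2,
\]
where the terms $k=2,3$ suffice for the bound. So for $q<E(a)$ the set $\{r<a,\ E<q\}$ is star-shaped, its closure lies in the open disc, and it equals $U_q$. The stagnation point $a$ lies on the boundary of the union of these sets. Hence $q_c=E(a)$ and $U$ is as stated. The same estimates verify (a) and (b) of Lemma \ref{L2} for $D=\{r<a\}$. The two series follow.

Let $\kappa'>\kappa$, with stagnation point $a'<a$ and island $U'$. For $z\in U'\setminus\{0\}$, formula \eqref{eq:fser} gives $f(\varrho)<f(1-a')$. Therefore
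\[
f(r)-f(a')>\kappa'\big(f(1-a')-f(\varrho)\big)>\kappa\big(f(1-a')-f(\varrho)\big).
\]
For the ratio $\kappa$ this says that $H(z)<H(a')<H(a)$, so $z\in U$. The nonempty open set $U\cap\{r>a'\}$ misses $U'$, so the area decreases strictly.

As $\kappa\to0$, we have $a\to1$ and $H(a)=-1-\min_{0<x<1}[f(x)+\kappa f(1-x)]\to-1$. The islands thus exhaust the unit disc. As $\kappa\to\infty$, put $X+iY=\sqrt{2\kappa}\,z$. Then $\sqrt{2\kappa}\,a\to1$, and by \eqref{eq:fser} the function $H+\log2\kappa$ tends to $\log(X^2+Y^2)-X^2$. The rescaled islands are uniformly bounded, and their indicator functions tend almost everywhere to that of $\{|X|<1,\ Y^2<e^{X^2-1}-X^2\}$. Dominated convergence ends the proof.
\end{proof}

\subsection{Case $\Gamma_1\Gamma_2<0$}

Write $\kappa=-\lambda$. On the upper half of the unit disc we use coordinates $0<r<1$, $0\le\vartheta\le\pi$, defined by
\[
\varrho=1+u,\qquad u=r\cos\vartheta .
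\]
We extend them to the lower half by reflection, and call the curves of constant $\vartheta$ rays. With $z=x+iy$, we have $2x=1+r^2-\varrho^2$, and Heron's formula gives $2y=r\sin\vartheta\sqrt{(2+u)^2-r^2}$. The rays are therefore smooth. The area element $r\varrho\,dr\,d\varrho/y$ becomes $J\,dr\,d\vartheta$. With $H_r$ now denoting the derivative along a ray,
\begin{equation}\label{eq:ray}
J=\frac{2r(1+u)}{\sqrt{(2+u)^2-r^2}},\qquad
H_r=\frac2r\,(1-r^2+\Lambda)>0,\qquad
\Lambda=\lambda u^2\,\frac{2+u}{1+u}.
\end{equation}

Along each ray, $H$ increases from $-\infty$ to a limit that is at least $-1$. The limit equals $-1$ only at the points $e^{\pm i\pi/3}$, where $r=\varrho=1$. By \eqref{eq:sep}, these points are nondegenerate saddles. It follows, as in Theorem \ref{T4}, that
\begin{equation}\label{eq:Uneg}
q_c=1/e,\qquad U=\{r<1,\ f(r)>\lambda f(\varrho)\},
\end{equation}
and that $U$ is a Jordan domain whose boundary is smooth except at the two saddles.

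With the principal branch $W_0$ of Lambert's function, \eqref{eq:Uneg} reads $r<\chi(\varrho)$, where $\chi^2=-W_0(-e^{-1-\lambda f(\varrho)})$. The circle of radius $\varrho$ about the second vortex meets $U$ when $\varrho_-<\varrho<\varrho_+$. Here $\varrho_-\in(0,1)$ and $\varrho_+\in(1,2)$ are the roots of $f(|1-\varrho|)=\lambda f(\varrho)$. The intersection is an arc of half-angle $\Theta=\arccos\big((1+\varrho^2-\chi^2)/(2\varrho)\big)$. Thus, for every $\lambda>0$,
\begin{equation}\label{eq:quad}
\mathcal A=2\int_{\varrho_-}^{\varrho_+}\varrho\,\Theta\,d\varrho,\qquad
\mathcal P=2\int_{\varrho_-}^{\varrho_+}\sqrt{1+\varrho^2\Theta'^2}\,d\varrho .
\end{equation}

\begin{theorem}\label{T5}
Let $\kappa=-\lambda<0$. If $\lambda\le1$, the area and the perimeter are the sums of the absolutely convergent series \eqref{eq:area} and \eqref{eq:perim}, with $q_c=1/e$. For all $\lambda>0$, the islands are nested and shrink as $\lambda$ grows. Their area decreases strictly from $\pi$ to $0$, and
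\[
\mathcal A\sim\frac{2\sqrt2}{\sqrt\lambda}\int_0^{\pi/3}\sqrt{f\big(2\sin(\theta/2)\big)}\,d\theta\qquad(\lambda\to\infty).
\]
\end{theorem}

\begin{proof}
Let $\lambda\le1$. We apply Lemma \ref{L2}, taking for $D$ the larger island \eqref{eq:Uneg} that belongs to the parameter $6\lambda/7$. On $\partial D$ we have $f(r)=\frac67\lambda f(\varrho)$. So $H+1$ is there a positive multiple of $f(r)+f(\varrho)\ge(r-1)^2+(\varrho-1)^2$. This gives (b), because $r$ and $\varrho$ are local coordinates at the saddles.

Since $D$ lies in the unit disc and $|R|\ge1/r-\lambda r/\varrho$, condition (a) will follow from $1/r-\lambda r/\varrho>1-\lambda$. This is the inequality
\begin{equation}\label{eq:need}
\frac{1-r}r>\lambda\,\frac{r-\varrho}\varrho\qquad\text{in } D\setminus\{0\}.
\end{equation}
It is clear if $\varrho\ge r$. Otherwise put $\xi=1-r$ and $v=1-\varrho$. Then $0<\xi<v$, and $\xi\le1-v$ by the triangle inequality. By \eqref{eq:fineq},
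\[
\frac\xi r\ge\frac{f(r)}{2\xi}>\frac{6\lambda}7\,\frac{f(\varrho)}{2\xi}\ge\frac{6\lambda}7\,\frac{v^2(1+v/3)}\xi .
\]
So \eqref{eq:need} holds provided that
\[
\xi(v-\xi)\le\tfrac67(1+v/3)\,v^2(1-v).
\]
If $v\le\frac12$, the left side is at most $v^2/4$ and the right side is at least $3v^2/7$. If $v\ge\frac12$, the right side is at least $v^2(1-v)$. This bounds the left side, because either $\xi\le v(1-v)$ and $v-\xi\le v$, or else $v-\xi\le v^2$ and $\xi\le1-v$. The two series follow.

The nesting, the strict monotonicity and the limit as $\lambda\to0$ are immediate from \eqref{eq:Uneg}. For $\lambda\to\infty$, write $z=1-\varrho e^{i\theta}$ with $\varrho=1+\tau/\sqrt\lambda$. The area element is $\varrho\,d\tau\,d\theta/\sqrt\lambda$. In the limit, \eqref{eq:Uneg} becomes $|\theta|<\pi/3$, $2\tau^2<f(2\sin(|\theta|/2))$. On $U$ we have $\varrho<2$, $|\theta|<\pi/2$ and $r\ge|\sin\theta|$, so that $\tau^2\le\lambda f(\varrho)<f(|\sin\theta|)$. This region has finite measure, and dominated convergence applies.
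\end{proof}

The retrograde range $\lambda>1$ is not covered by Theorem \ref{T2}, and Theorem \ref{T3} shows that no general argument can give the twist there. For two vortices it holds nevertheless.

\begin{theorem}\label{T6}
For any two vortices, $T'(q)>0$ throughout both stability islands.
\end{theorem}

\begin{proof}
By Theorem \ref{T2} we may assume that $\kappa=-\lambda<-1$. By \eqref{eq:coarea}, $T$ is a positive multiple of $\int_0^\pi(J/H_r)\,d\vartheta$, taken along $\partial U_q$. It suffices to show that
\[
\frac J{H_r}=\frac{1+u}{\sqrt{(2+u)^2-r^2}}\cdot\frac{r^2}{1-r^2+\Lambda}
\]
has a positive derivative along each ray inside $U$.

Put $\mu=u/\big((1+u)(2+u)\big)$. Along a ray, $r\partial_ru=u$ and $r\partial_r\Lambda=(2-\mu)\Lambda$. Applying $r\partial_r\log$ to the first factor gives
\[
\frac u{1+u}-\frac{u(2+u)-r^2}{(2+u)^2-r^2}\ \ge\ \frac u{1+u}-\frac u{2+u}=\mu .
\]
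Applying it to the second factor gives $(2+\mu\Lambda)/(1-r^2+\Lambda)$. Hence
\[
r\,\partial_r\log\frac J{H_r}\ge\frac{2+\mu(1-r^2+2\Lambda)}{1-r^2+\Lambda}.
\]
This is positive if $u\ge0$.

Let $u=-v<0$, so that $v\le r$. In $U$ we have $f(1-v)<\lambda f(1-v)<f(r)\le f(v)$, which forces $v<\frac12$. Using both inequalities in \eqref{eq:fineq},
\[
2|\mu|\Lambda=\frac{2\lambda v^3}{(1-v)^2}\le\frac{v\,\lambda f(1-v)}{(1-v)^2}<\frac{vf(v)}{(1-v)^2}\le1+v .
\]
Also $|\mu|(1-r^2)\le|\mu|(1-v^2)=v(1+v)/(2-v)$. Adding the two bounds,
\[
|\mu|(1-r^2+2\Lambda)<\frac{2(1+v)}{2-v}<2 .\qedhere
\]
\end{proof}

Table \ref{tab} collects the results for two vortices.

\begin{table}[ht]
\caption{The island of the first vortex as a function of $\kappa=\Gamma_2/\Gamma_1$.}\label{tab}
\centering
\begin{tabular}{l|ccc}
 & $\kappa<-1$ & $-1\le\kappa<0$ & $\kappa>0$\\ \hline
Saddles on the boundary & $e^{\pm i\pi/3}$ & $e^{\pm i\pi/3}$ & $a$\\
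Separatrix level $q_c$ & $1/e$ & $1/e$ & $E(a)$\\
Area & \eqref{eq:quad} & \eqref{eq:area} or \eqref{eq:quad} & \eqref{eq:area}\\
Perimeter & \eqref{eq:quad} & \eqref{eq:perim} or \eqref{eq:quad} & \eqref{eq:perim}\\
Area as $|\kappa|$ grows & decreases & decreases & decreases\\
Period, going outwards & increases & increases & increases
\end{tabular}
\end{table}

\section{Conclusion}

The island of a prograde vortex in any relative equilibrium is described by the nonnegative numbers \eqref{eq:bm}. Their growth rate fixes the separatrix, their sum \eqref{eq:area} is the area, and their sign excludes streamlines on which the twist vanishes. This covers every vortex of every like-signed, translating or stationary configuration. A retrograde vortex can lose the twist when $n=5$, but not when $n=2$.

For two vortices, the area and the perimeter have exact expressions for every circulation ratio. The growth of the area with the strength of the vortex, seen numerically in \cite{MGP}, comes from an inclusion of the islands themselves. A weak vortex carries an area of order $|\Gamma_1/\Gamma_2|$ next to a strong one of the same sign, and the much larger order $|\Gamma_1/\Gamma_2|^{1/2}$ next to one of the opposite sign.

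Some questions remain. We have not proved ordinary convergence of the series up to the separatrix for retrograde vortices, nor for the perimeter in a general rotating configuration with $n\ge3$. In those cases Theorem \ref{T1} and Lemma \ref{L1} give the values as limits of Lindel\"of sums. We also have not proved that the perimeter of a two-vortex island is monotone in the circulation ratio.

\begin{thebibliography}{99}

\bibitem{Newton} Newton PK. 2001 \emph{The $N$-Vortex Problem: Analytical Techniques}. Springer.

\bibitem{Kelvin} Thomson W (Lord Kelvin). 1867 On vortex atoms. \emph{Proc. R. Soc. Edinburgh} \textbf{6}, 94--105.

\bibitem{Babiano} Babiano A, Boffetta G, Provenzale A, Vulpiani A. 1994 Chaotic advection in point vortex models and two-dimensional turbulence. \emph{Phys. Fluids} \textbf{6}, 2465--2474.

\bibitem{KZ} Kuznetsov L, Zaslavsky GM. 1998 Regular and chaotic advection in the flow field of a three-vortex system. \emph{Phys. Rev. E} \textbf{58}, 7330--7349.

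\bibitem{Aref} Aref H, Newton PK, Stremler MA, Tokieda T, Vainchtein DL. 2003 Vortex crystals. \emph{Adv. Appl. Mech.} \textbf{39}, 1--79.

\bibitem{Nizkaya} Nizkaya T, Angilella JR, Bu\`es M. 2010 Note on dust trapping in inviscid vortex pairs with unequal strengths. arXiv:1003.4644.

\bibitem{AR} Angilella JR, Ravichandran S. 2026 Particle trapping in vortex crystals. arXiv:2608.02779.

\bibitem{MGP} Marques GM, Gama S, Pereira FL. 2023 Analytic characterization of stability islands on two point vortex systems. arXiv:2307.13478.

\bibitem{Duren} Duren PL. 1983 \emph{Univalent Functions}. Springer.

\bibitem{Calabi} Calabi E. 1953 Isometric imbedding of complex manifolds. \emph{Ann. of Math.} \textbf{58}, 1--23.

\bibitem{LWXZ} Li Q, Wei J, Xu H, Zhan W. 2026 Rigidity of isochronous flows of constant vorticity in the plane. arXiv:2612.21655.

\bibitem{Hardy} Hardy GH. 1949 \emph{Divergent Series}. Clarendon Press.

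\bibitem{FS} Flajolet P, Sedgewick R. 2009 \emph{Analytic Combinatorics}. Cambridge University Press.

\end{thebibliography}

\end{document}
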